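\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ca}{\mathrm{Cap}}

\begin{document}

\title{Pointwise estimates, admissible measures and extinction for very singular $p$-Laplace and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1<p\le \frac{2N}{N+1}$, the Dirichlet problem
\[
u_t-\Delta_pu=\mu\quad\text{in }\Omega\times(0,T),\qquad u(0)=\sigma,
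\]
cannot be solved for all bounded measures $\mu,\sigma$. We prove that it can be solved if and only if $|\sigma|(E)=|\mu|(E\times(0,T))=0$ for every set $E$ of zero Bessel capacity $\Ca_{\G_p,\frac1{2-p}}$. The criterion is unchanged by an absorption of at most linear growth. For $p<\frac{2N}{N+1}$ we also characterize the nonnegative data in $\R^N$ whose solution vanishes in finite time, and those whose solution becomes locally bounded. The extinction time is comparable to
\[
\sup_K\Big(\frac{1}{\Ca_{\I_p,\frac1{2-p}}(K)}\int_Ku_0\,dx\Big)^{2-p},
\]
and the time needed to become bounded near a point is comparable to the local version of this quantity. These two characterizations are also proved for $u_t=\Delta u^m$, $0<m<\frac{N-2}N$. The main tool is a pointwise estimate by a linear Riesz potential, valid for all $1<p<2$.
\end{abstract}

\tableofcontents

\medskip
\noindent{\small\textit{Keywords: singular diffusion; Radon measures; Bessel and Riesz capacities; extinction time; smoothing effect.}}

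\section{Introduction and main results}

Throughout, $N\ge2$, $\Omega\subset\R^N$ is open and bounded, and $\Omega_T=\Omega\times(0,T)$. We are concerned with two questions on singular diffusion. The first one is to find the bounded Radon measures $\mu\in\mathcal M_b(\Omega_T)$ and $\sigma\in\mathcal M_b(\Omega)$ for which one can solve
\begin{equation}\label{P}
\left\{\begin{array}{l}
u_t-\Delta_pu+a|u|^{q-1}u=\mu\quad\text{in }\Omega_T,\\
u=0\quad\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma,
\end{array}\right.
\end{equation}
where $1<p<2$, $a\ge0$ and $0<q\le1$. The case $a=0$ already contains the whole difficulty. The second question is to find the data $0\le u_0\in L^1_{loc}(\R^N)$ for which the solution of
\begin{equation}\label{C}
u_t=\Delta_pu\quad(1<p<2)\qquad\text{or}\qquad u_t=\Delta u^m\quad(0<m<1)
\end{equation}
in $\R^N\times(0,\infty)$, with $u(0)=u_0$, vanishes in finite time or becomes locally bounded. We set
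\[
(\alpha,\gamma)=(p,p-1)\ \text{ or }\ (\alpha,\gamma)=(2,m),\qquad s=\frac1{1-\gamma},\qquad s'=\frac1\gamma,
\]
according to the equation. The \emph{very singular range} is $\alpha s\le N$, that is, $p\le\frac{2N}{N+1}$ or $m\le\frac{N-2}N$.

For a nonnegative measure $\nu$ and $R\in(0,\infty]$ we use the truncated Riesz potential
\[
\I_\alpha^R[\nu](x)=\int_0^R\frac{\nu(B_\rho(x))}{\rho^{N-\alpha}}\frac{d\rho}\rho,\qquad \I_\alpha=\I_\alpha^\infty .
\]
With $\G_\alpha$ the Bessel kernel, $\Ca_{\G_\alpha,s}(E)$ is the infimum of $\|g\|^s_{L^s(\R^N)}$ over the functions $g\ge0$ such that $\G_\alpha*g\ge1$ on $E$. The Riesz capacity $\Ca_{\I_\alpha,s}$ is defined likewise with $\I_\alpha[g]$. A set is called \emph{polar} if its capacity $\Ca_{\G_\alpha,s}$ is zero. Nonempty polar sets exist exactly in the very singular range.

Outside this range the diffusion spreads every measure, and only a superlinear absorption can obstruct existence. For the heat equation this obstruction was found by Brezis and Friedman \cite{BF} and described by capacities by Baras and Pierre \cite{BP1}. Bidaut-V\'eron and Nguyen \cite{BVN} obtained capacitary conditions for $p>2$ and for $m>\frac{N-2}N$, starting from potential estimates such as those of \cite{LSS}. Estimates of that kind contain an $L^1$--$L^\infty$ smoothing effect, which is false in the very singular range. There the diffusion itself rejects some measures.

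\medskip
Section \ref{S2} deals with problem \eqref{P}.

For the fast diffusion equation with $m\le\frac{N-2}N$, a Dirac mass is not an admissible initial datum \cite{BF}. Pierre \cite{Pi} proved that a nonnegative initial measure is admissible exactly when it does not charge the polar sets. For the $p$-Laplacian, DiBenedetto and Herrero \cite{DH} solved the Cauchy problem with $L^1_{loc}$ data for all $p<2$, and with measures for $p>\frac{2N}{N+1}$; see \cite{BCV} for the equation with absorption. For every $p>1$, existence is known when $\sigma\in L^1(\Omega)$ and $\mu$ is diffuse for the parabolic $p$-capacity \cite{DPP,PPP}. For general measures, the stability theory of \cite{BVN2} assumes $p>\frac{2N+1}{N+1}$, and gradient estimates for smaller $p$ are given in \cite{PS,DZ}. We know of no necessary and sufficient condition in the very singular range, even for $\mu=0$. Our first result provides one. Solutions are understood in the sense of Definition \ref{def}.

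\begin{theorem}\label{exist}
Let $1<p<2$, $a\ge0$, $0<q\le1$, $\mu\in\mathcal M_b(\Omega_T)$ and $\sigma\in\mathcal M_b(\Omega)$. Problem \eqref{P} has a solution if and only if the measure
\begin{equation}\label{om}
\omega(E)=|\sigma|(E)+|\mu|(E\times(0,T))
\end{equation}
is absolutely continuous with respect to $\Ca_{\G_p,\frac1{2-p}}$. In that case the solutions $u_n$ with the mollified data \eqref{moll} have a subsequence converging in $L^1(\Omega_T)$ to a solution $u$. If moreover $\mu=0$, then
\begin{equation}\label{pw0}
|u(x,t)|^{p-1}\le \frac{C(N,p)}t\,\I_p[|\sigma|](x)\quad\text{a.e. in }\Omega_T.
\end{equation}
\end{theorem}

Only the spatial projection of the data matters, and no sign or time regularity is required. For arbitrary data, the part that violates the condition stays where it was placed. A similar effect is known for initial data of the fast diffusion equation, see \cite{BF,CV}.

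\begin{theorem}\label{freeze}
Let $1<p<2$, $a=0$, and let $\mu,\sigma$ be any bounded measures. Choose a Borel polar set $E$ for which $\omega(E)$ is maximal. Along a subsequence, $u_n$ converges a.e. to a solution $u$ of \eqref{P} with the data $\chi_{E^c}\mu$ and $\chi_{E^c}\sigma$, and $u_n\,dxdt$ converges in the sense of distributions to $u\,dxdt+\nu_t(dx)\,dt$, where
\[
\nu_t(A)=\sigma(A\cap E)+\mu((A\cap E)\times(0,t]).
\]
\end{theorem}

For the fast diffusion equation, $\int_0^tu^m$ solves a linear Poisson equation, and this underlies Pierre's theorem. The $p$-Laplacian has no such identity. We replace it by the following estimate, which is the main tool of the paper.

\begin{theorem}\label{point}
Let $1<p<2$, and let $u$ be the energy solution of \eqref{P} for bounded functions $\mu,\sigma$. Let $0<\tau\le t\le T$, and assume that $\mu=0$ in $\Omega\times(t-\tau,t)$. Then, for every $R\in(0,\infty]$ and a.e. $x\in\Omega$,
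\begin{equation}\label{pw}
|u(x,t)|^{p-1}\le\frac C\tau\left(\I_p^R[\omega](x)+R^p\Big(\frac t{R^p}\Big)^{\frac1{2-p}}\right),
\end{equation}
where $C=C(N,p)$, and the last term is absent if $R=\infty$.
\end{theorem}

Section \ref{S3} deals with the equations \eqref{C} when $\alpha s<N$.

Here $u$ denotes the minimal solution. It is the increasing limit of the solutions in the balls $B_n$ with zero boundary values and initial data $\min\{u_0,n\}$. For the fast diffusion equation it is the solution of Herrero and Pierre \cite{HP}. Extinction in finite time for $u_0\in L^{N/(\alpha s)}$ is due to B\'enilan and Crandall \cite{BC2} and to Herrero and V\'azquez \cite{HV}. V\'azquez \cite{Va} extended it to the Marcinkiewicz space $L^{N/(\alpha s),\infty}$, and showed that in this space a solution may become bounded only after a delay. In the other direction, the local mass estimates of \cite{HP,DH} show that extinction forces the Morrey condition
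\begin{equation}\label{morrey}
\sup_{x,r}\ r^{\alpha s-N}\int_{B_r(x)}u_0\,dy<\infty .
\end{equation}
Immediate local boundedness is known for $u_0\in L^\ell_{loc}$ with $\ell>N/(\alpha s)$, see \cite{DH,BIV,DGV}. To our knowledge, neither property has been characterized for either equation.

For a nonnegative function or measure $\nu$, put
\[
[\nu]=\sup_{K\text{ compact}}\frac{\nu(K)}{\Ca_{\I_\alpha,s}(K)},\qquad
[\nu]_x=\lim_{\rho\to0}\,[\chi_{B_\rho(x)}\nu],
\]
with $0/0=0$. The condition $[\nu]<\infty$ is Maz'ya's trace condition. It also governs the Lane--Emden equations with a source term \cite{AP,PV}. Define, with values in $[0,\infty]$,
\[
t_{\rm ext}=\inf\{t>0:u(t)\equiv0\},\qquad
t_{\rm reg}(x)=\inf\{t>0:u(t)\text{ is essentially bounded near }x\}.
\]

\begin{theorem}\label{ext}
Let $1<p<\frac{2N}{N+1}$, respectively $0<m<\frac{N-2}N$. There is $C=C(N,\alpha,\gamma)$ such that, for every $0\le u_0\in L^1_{loc}(\R^N)$:
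\begin{description}
\item[i.] $C^{-1}[u_0]^{1-\gamma}\le t_{\rm ext}\le C[u_0]^{1-\gamma}$;
\item[ii.] $C^{-1}[u_0]_x^{1-\gamma}\le t_{\rm reg}(x)\le C[u_0]_x^{1-\gamma}$ for every $x\in\R^N$.
\end{description}
In particular, $u$ vanishes in finite time if and only if $[u_0]<\infty$, and $u$ is locally bounded in $\R^N\times(0,\infty)$ if and only if $[u_0]_x=0$ for all $x$.
\end{theorem}

\begin{remark}\rm
The Sobolev inequality gives $|K|^{1-\alpha s/N}\le C\,\Ca_{\I_\alpha,s}(K)$, hence
\begin{equation}\label{sob}
[f]\le C\|f\|_{L^{N/(\alpha s),\infty}}.
\end{equation}
So Theorem \ref{ext} contains the sufficient conditions recalled above. It also shows that \eqref{morrey} does not control the extinction time. Indeed, a compact Ahlfors regular set of dimension $N-\alpha s$ has zero capacity \cite[Section 5.1]{AH}. The mollifications of its Hausdorff measure satisfy \eqref{morrey} uniformly, while their extinction times tend to infinity.
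\end{remark}

We do not prove uniqueness for \eqref{P}, and we do not treat absorption exponents $q>1$.

\section{$p$-Laplacian evolution equation}\label{S2}

In this section $1<p<2$, $s=\frac1{2-p}$ and $s'=\frac1{p-1}$. We fix $\delta\in(0,p-1)$ such that
\[
\beta:=(1+\delta)(p-1)<1 .
\]
We write $T_k$ for the truncation at the levels $\pm k$, and $D=\Omega\times(-\infty,T)$. Functions are extended by zero for $t<0$, and the data are gathered in the measure $\tilde\mu=\mu+\sigma\otimes\delta_{\{t=0\}}$ on $D$. If $\lambda$ is a measure on $D$, then $\pi\lambda$ is its projection on $\Omega$. Thus $\omega=\pi|\tilde\mu|$.

\subsection{Solutions and their approximation}

As usual, $\nabla u$ is defined by $\nabla T_k(u)=\chi_{\{|u|\le k\}}\nabla u$.

\begin{definition}\label{def}
A function $u\in L^1(\Omega_T)$ is a solution of \eqref{P} if $T_k(u)\in L^p(0,T;W^{1,p}_0(\Omega))$ for all $k>0$, $|\nabla u|^{p-1}\in L^1(\Omega_T)$, and:
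\begin{description}
\item[i.] $u_t-\Delta_pu+a|u|^{q-1}u=\tilde\mu$ in $\mathcal D'(D)$;
\item[ii.] the distributions $\lambda_k=(T_k(u))_t-\Delta_pT_k(u)$ are measures on $D$, and $\liminf_{k\to\infty}|\lambda_k|(D)<\infty$.
\end{description}
\end{definition}

This class contains the renormalized solutions of \cite{PPP,PP}. By Lemma \ref{comp} below it also contains the $L^1$ limits of approximations whose data are bounded in $L^1$. We prove necessity in the whole class, and sufficiency by mollification.

For bounded data, \eqref{P} has a unique \emph{energy solution}, which is bounded and belongs to $L^p(0,T;W^{1,p}_0(\Omega))\cap C([0,T];L^2(\Omega))$. We use the following classical properties. The comparison principle holds, and nonnegative solutions increase with the domain. Two solutions satisfy
\begin{equation}\label{contr}
\|u_1(t)-u_2(t)\|_{L^1}\le\|\sigma_1-\sigma_2\|_{L^1}+\int_0^t\|\mu_1-\mu_2\|_{L^1}\,dt' .
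\end{equation}
If $a=0$, $\mu=0$ and $\sigma\ge0$, the homogeneity estimates of B\'enilan and Crandall \cite{BC1} state that
\begin{equation}\label{BC}
t\mapsto t^{-s}u(x,t)\ \text{ is nonincreasing},\qquad \|u_t(t)\|_{L^\infty}\le Ct^{-1}\|\sigma\|_{L^\infty}.
\end{equation}

Let $\varphi_n(x)$ and $\psi_n(t)$ be standard mollifiers, with $\psi_n$ supported in $(0,1/n)$. The functions $u_n$ in Theorems \ref{exist} and \ref{freeze} are the energy solutions with zero initial value and right-hand side
\begin{equation}\label{moll}
f_n[\tilde\mu]=\chi_{\Omega_T}\,\big((\varphi_n\psi_n)*\tilde\mu\big).
\end{equation}
Note that $f_n[\tilde\mu]\to\tilde\mu$ in $\mathcal D'(D)$ and $\int_0^T|f_n[\tilde\mu]|\,dt\le\varphi_n*\omega$.

The next lemma is the part of the usual compactness argument \cite{BDGO} that survives for small $p$. It does not give the convergence of $u_n$ in $L^1$.

\begin{lemma}\label{comp}
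Let $u_n$ be energy solutions of $(u_n)_t-\Delta_pu_n=g_n$, $u_n(0)=0$, with $\|g_n\|_{L^1(\Omega_T)}\le M$. Along a subsequence, $u_n$ converges a.e. to some $u\in L^1(\Omega_T)$, and $|\nabla u_n|^{p-2}\nabla u_n\to|\nabla u|^{p-2}\nabla u$ in $L^1(\Omega_T)$. Moreover $T_k(u)\in L^p(0,T;W^{1,p}_0(\Omega))$ and $|\lambda_k|(D)\le2M$ for every $k$.
\end{lemma}

\begin{proof}
We have $\|u_n(t)\|_{L^1}\le M$ and $\int|\nabla T_k(u_n)|^p\le kM$. Let $S$ be smooth and odd, with $S'=1$ on $[0,k]$, $S'$ nonincreasing on $[k,k+\varepsilon]$ and $S'=0$ beyond. Then
\begin{equation}\label{S}
(S(u_n))_t-\operatorname{div}\big(S'(u_n)|\nabla u_n|^{p-2}\nabla u_n\big)=S'(u_n)g_n-S''(u_n)|\nabla u_n|^p .
\end{equation}
The test function $\int_0^{u_n}|S''|$ shows that the right-hand side has $L^1$ norm at most $2M$. By the Aubin--Simon lemma, $\{S(u_n)\}$ is relatively compact in $L^1$. As $|\{|u_n|>k\}|\le MT/k$, a subsequence of $\{u_n\}$ converges a.e.

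Choosing $k=\ell^{p/2}$ gives $|\{|\nabla u_n|>\ell\}|\le C\ell^{-p/2}$. Since $p/2>p-1$, the sequence $|\nabla u_n|^{p-1}$ is equi-integrable. The test function $T_k(u_n-u_j)$ gives
\[
\int_{\{|u_n-u_j|<k\}}(|\nabla u_n|+|\nabla u_j|)^{p-2}|\nabla u_n-\nabla u_j|^2\le CkM\qquad\text{for all }k>0,
\]
so $\{\nabla u_n\}$ is a Cauchy sequence in measure. Hence the fluxes converge in $L^1$. The bound on $\lambda_k$ follows from \eqref{S}, letting $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{point}}

In this subsection $a=0$. The $L^1$--$L^\infty$ estimate fails for general local solutions. It holds, however, wherever the solution starts from zero, because no cut-off in time is needed.

\begin{lemma}\label{sup}
Let $h\ge0$ be an energy solution whose initial datum and right-hand side vanish over a ball $B_R\subset\Omega$. Then
\[
\sup_{B_{R/2}\times(0,T)}h\le C\min\Big\{R^{-N}\sup_{0<t<T}\int_{B_R}h(t)\,dx,\ \Big(\frac T{R^p}\Big)^s\Big\},\qquad C=C(N,p).
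\]
\end{lemma}

\begin{proof}
The extension of $h$ by zero is a bounded weak solution in $B_R\times(-\infty,T)$. We use De Giorgi's lemma, which is valid for all $p>1$ \cite[Chapter 3, Lemma 3.1]. It gives $\epsilon_0=\epsilon_0(N,p)>0$ with the following property. If $h\le l$ in $Q=B_d(y)\times(t-l^{2-p}d^p,t)$ and $|\{h>l/4\}\cap Q|\le\epsilon_0|Q|$, then $h\le l/2$ in $B_{d/2}(y)\times(t-l^{2-p}(d/2)^p,t)$.

Set $S(\rho)=\sup_{B_\rho\times(0,T)}h$ and $H=\sup_t\int_{B_R}h(t)$. Let $R/2\le\rho<\rho+d\le R$. For $y\in B_\rho$ and $t\le T$,
\[
\frac{|\{h>l/4\}\cap Q|}{|Q|}\le\min\Big\{\frac{CH}{l\,d^N},\ \frac T{l^{2-p}d^p}\Big\}.
\]
The second bound holds because $h=0$ for negative times. Take the least $l\ge S(\rho+d)$ for which the right-hand side is at most $\epsilon_0$. We obtain
\[
S(\rho)\le\tfrac12S(\rho+d)+C\min\{Hd^{-N},(Td^{-p})^s\}.
\]
Since $S$ is bounded, the standard iteration on the radii absorbs the first term on the right.
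\end{proof}

We deduce that the Riesz potential of a solution is controlled at all times by that of its data.

\begin{proposition}\label{mass}
Let $u$ be the energy solution for bounded data $\mu,\sigma\ge0$, and let $B_{2R}(x)\subset\Omega$. Put $M(\rho)=\sup_{0\le t\le T}\int_{B_\rho(x)}u(t)\,dy$. Then, with $C=C(N,p)$,
\begin{align}
M(R)&\le\omega(B_{2R}(x))+CR^N(T/R^p)^s,\label{m1}\\
\int_0^R\frac{M(\rho)}{\rho^{N-p}}\frac{d\rho}\rho&\le C\,\I_p^{4R}[\omega](x)+CR^p(T/R^p)^s.\label{m2}
\end{align}
\end{proposition}

\begin{proof}
For $\rho\le2R$, let $h$ be the solution in $\Omega_T$ whose data are those of $u$, replaced by zero over $B_\rho(x)$. Then $0\le h\le u$, and $\|u(t)-h(t)\|_{L^1}\le\omega(B_\rho(x))$ by \eqref{contr}. Lemma \ref{sup} gives \eqref{m1} for $\rho=2R$. It also gives
\[
M(\theta\rho)\le\omega(B_\rho(x))+C_0\theta^NM(\rho),\qquad 0<\theta\le\tfrac12 .
\]
Let $J$ be the left-hand side of \eqref{m2}, which is finite since $u$ is bounded. Splitting the integral at $\theta R$, we find
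\begin{align*}
J&\le\theta^{p-N}\int_0^R\frac{M(\theta\rho)}{\rho^{N-p}}\frac{d\rho}\rho+C_\theta R^{p-N}M(R)\\
&\le\theta^{p-N}\,\I_p^R[\omega](x)+C_0\theta^pJ+C_\theta R^{p-N}M(R).
\end{align*}
Choose $\theta$ with $C_0\theta^p\le\frac12$. Then use \eqref{m1} and $R^{p-N}\omega(B_{2R}(x))\le C\I_p^{4R}[\omega](x)$.
\end{proof}

We shall regard the equation at a fixed time as an elliptic one. Kilpel\"ainen and Mal\'y \cite{KM} proved that a nonnegative $p$-superharmonic function $z$ in $B_{3r}(x)$, with $-\Delta_pz=\nu$, satisfies
\begin{equation}\label{KM}
z(x)\le C\inf_{B_r(x)}z+C\int_0^{2r}\Big(\frac{\nu(B_\rho(x))}{\rho^{N-p}}\Big)^{s'}\frac{d\rho}\rho .
\end{equation}
As $s'>1$, the last integral is at most $C(\I_p^{3r}[\nu](x))^{s'}$. We need the version for signed data, and we include its derivation for completeness.

\begin{lemma}\label{ell}
Let $0\le v\in W^{1,p}(B_R(x))\cap L^\infty(B_R(x))$ satisfy $-\Delta_pv=g\in L^\infty(B_R(x))$. Then
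\[
v(x)^{p-1}\le C\Big(R^{-N}\int_{B_R(x)}v\Big)^{p-1}+C\,\I_p^R[|g|](x).
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $x=0$, $R=4$, $\int_{B_4}v\le1$ and $\I^4_p[|g|](0)\le1$. Then $\|g\|_{L^1(B_2)}\le C$. Test the equation with $(1-(1+v)^{-\delta})\eta^p$, where $\eta$ is a cut-off between $B_1$ and $B_2$. Young's inequality gives
\[
\int_{B_1}\frac{|\nabla v|^p}{(1+v)^{1+\delta}}\le C+C\int_{B_2}(1+v)^\beta\le C .
\]
Thus $\int_{B_1}|\nabla T_k(v)|^p\le Ck^{1+\delta}$ for $k\ge1$.

Let $z$ solve $-\Delta_pz=|g|$ in $B_1$ with $z-v\in W^{1,p}_0(B_1)$, so that $z\ge v$. Test the difference of the two equations with $T_k(z-v)$. Since $\{z<k\}\subset\{z-v<k\}\cap\{v<k\}$, we get $\int_{B_1}|\nabla T_k(z)|^p\le Ck^{1+\delta}$. The Poincar\'e inequality for $T_k(z)-T_k(v)$ now yields
\[
\int_{B_1}T_k(z)^p\le Ck^{1+\delta}+Ck^{p-1}\int_{B_1}v\le Ck^{1+\delta}\qquad(k\ge1).
\]
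As $1+\delta<p$, it follows that $\inf_{B_{1/3}}z\le C$. By \eqref{KM}, $v(0)\le z(0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
We may take $t=T$ and $R<\infty$. By comparison, we may also assume that $a=0$, that $\mu,\sigma\ge0$, and that $\Omega$ contains $B_{2R}(x)$.

Let $I=(T-\tau/2,T)$. By \eqref{BC}, applied from the time $T-\tau$, the derivative $u_t$ is bounded on $\Omega\times I$, and
\[
u(T)\le2^su(t),\qquad u_t\le 2s\,u/\tau\qquad\text{for }t\in I .
\]
Since $|u_t|=2(u_t)^+-u_t$, this gives
\[
\int_I\int_{B_\rho(x)}|u_t|\,dy\,dt\le(2s+1)M(\rho).
\]
For a.e. $t\in I$ we apply Lemma \ref{ell} to $v=u(t)$ and $g=-u_t(t)$. Averaging over $I$, we obtain
\[
u(x,T)^{p-1}\le C\big(R^{-N}M(R)\big)^{p-1}+\frac C\tau\int_0^R\frac{M(\rho)}{\rho^{N-p}}\frac{d\rho}\rho .
\]
For every $b\ge0$, comparing $b$ with $(T/R^\alpha)^s$ shows that
\begin{equation}\label{young}
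b^\gamma\le\frac{R^\alpha}T\big(b+(T/R^\alpha)^s\big).
\end{equation}
Use this with $b=R^{-N}M(R)$, and recall that $\tau\le T$. Proposition \ref{mass} then gives \eqref{pw}, with $4R$ in place of $R$.
\end{proof}

\subsection{Proofs of Theorems \ref{exist} and \ref{freeze}}

For the necessary condition we estimate the flux through a ball by a power of $u$ smaller than one. Given $B_{2r}(x)\subset\subset\Omega$, set $\eta(y)=\min\{1,(2-|y-x|/r)^+\}$.

\begin{lemma}\label{flux}
Let $Z$ be bounded on $D$ and zero for $t<0$, with $\nabla Z\in L^p(D)$. Assume that $Z_t-\Delta_pZ=\lambda\in\mathcal M_b(D)$, and let $\bar u\in L^1(\Omega)$ satisfy $\bar u\ge\frac1T\int_0^T|Z|\,dt$. Then, for every $\varepsilon>0$,
\[
\int_D|\nabla Z|^{p-1}|\nabla\eta^p|\le\varepsilon\int_D\eta^p\,d|\lambda|+C\,Tr^{N-p}\Big(r^{-N}\int_{B_{2r}(x)}\bar u^\beta\Big)^{\frac{p-1}\beta},
\]
where $C=C(N,p,\varepsilon)$.
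\end{lemma}

\begin{proof}
For $l>0$, let $\Phi$ be the even convex function with $\Phi(0)=0$ and $\Phi'(z)=1-(1+z/l)^{-\delta}$ for $z\ge0$. Mollify the equation in space and time, and denote by $Z_j$ the mollified functions. Multiply by $\Phi'(Z_j)\eta^p\zeta(t)$, where $0\le\zeta\le1$ is nonincreasing and vanishes near $T$. The term with the time derivative is nonnegative. Let $j\to\infty$, and then $\zeta\uparrow1$. If $F$ is the integral to be estimated, we obtain
\[
G:=\frac\delta l\int_D\frac{|\nabla Z|^p\,\eta^p}{(1+|Z|/l)^{1+\delta}}\le\int_D\eta^p\,d|\lambda|+F .
\]
On the other hand, by the inequalities of Young and Jensen,
\[
F\le\frac\varepsilon{1+\varepsilon}G+Cl^{p-1}r^{-p}\,T\int_{B_{2r}(x)}(1+\bar u/l)^\beta .
\]
Combine the two, and choose $l^\beta=r^{-N}\int_{B_{2r}(x)}\bar u^\beta$. If this number is zero, then $F=0$.
\end{proof}

We denote by $\M$ the Hardy--Littlewood maximal operator. We set $\M_\alpha^R[\nu](x)=\sup_{0<r<R}r^{\alpha-N}\nu(B_r(x))$ and $\M_\alpha=\M_\alpha^\infty$. The Muckenhoupt--Wheeden theorem \cite[Section 3.6]{AH} states that
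\begin{equation}\label{MW}
\|\I_\alpha[\nu]\|_{L^{s'}(\R^N)}\le C\|\M_\alpha[\nu]\|_{L^{s'}(\R^N)},\qquad
\|\G_\alpha*\nu\|_{L^{s'}(\R^N)}\le C_R\|\M^R_\alpha[\nu]\|_{L^{s'}(\R^N)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{exist}]
\textbf{Step 1. The condition is necessary.} Polar sets are Lebesgue negligible. We may therefore move the absorption term into $\tilde\mu$ and assume $a=0$.

Let $u$ be a solution, and put $\bar u=\frac1T\int_0^T|u|\,dt$, extended by zero outside $\Omega$. Along a sequence $k\to\infty$, the measures $\pi|\lambda_k|$ converge vaguely to a bounded measure $\Lambda$ on $\Omega$. For $\zeta\in C_c^\infty(-\infty,T)$ with $|\zeta|\le1$, put $\omega_\zeta=\pi(\zeta\tilde\mu)$. Since $\lambda_k\to\tilde\mu$ in $\mathcal D'(D)$, we have $|\omega_\zeta|\le\Lambda$.

Suppose that $\omega(E)>0$ for a Borel polar set $E$. Then $\omega_\zeta^+(E)>0$ for some $\zeta$. Consider the signed measure
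\[
\nu=\omega_\zeta-T\|\zeta'\|_{L^\infty}\,\bar u\,dx .
\]
As $|E|=0$, the Besicovitch differentiation theorem provides $c>0$, a compact set $K\subset E$ with $\Lambda(K)>0$, and $0<r_0<\frac12\operatorname{dist}(K,\partial\Omega)$, such that
\[
\nu(B_\rho(x))\ge2c\,\Lambda(B_\rho(x))\qquad\text{for }x\in K,\ \rho\le2r_0 .
\]
Let $x\in K$ and $r\le r_0$. The superlevel sets of $\eta^p$ are balls centered at $x$, so $\int\eta^pd\nu\ge2c\int\eta^pd\Lambda$. Test the equation with $\eta^p\zeta$. Then apply Lemma \ref{flux} to $Z=T_k(u)$ with $\varepsilon=c$, and let $k\to\infty$. This gives
\[
2c\int\eta^pd\Lambda\le\int_D|\nabla u|^{p-1}|\nabla\eta^p|\le c\int\eta^pd\Lambda+Cr^{N-p}\Big(r^{-N}\int_{B_{2r}(x)}\bar u^\beta\Big)^{\frac{p-1}\beta}.
\]
Hence $\Lambda(B_r(x))$ is bounded by a constant times the last term. If a ball $B_r(y)$ contains a point $x\in K$, then $B_r(y)\subset B_{2r}(x)$ and $B_{4r}(x)\subset B_{5r}(y)$. Consequently
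\[
\big(\M_p^{r_0/2}[\chi_K\Lambda]\big)^{s'}\le C\big(\M[\bar u^\beta]\big)^{1/\beta}\qquad\text{in }\R^N .
\]
The right-hand side is integrable, because $\bar u\in L^1$ and $1/\beta>1$. By \eqref{MW}, $\G_p*(\chi_K\Lambda)\in L^{s'}(\R^N)$. For every $g\ge0$ with $\G_p*g\ge1$ on $K$, we have
\[
\Lambda(K)\le\|g\|_{L^s}\|\G_p*(\chi_K\Lambda)\|_{L^{s'}} .
\]
Since $K$ is polar, $\Lambda(K)=0$. This is a contradiction.

\medskip\noindent
\textbf{Step 2. Equi-integrability of $\{u_n\}$.} Assume now that $\omega$ does not charge the polar sets. By \cite{FP,BP2}, there are measures $\omega_j=\phi_j\omega$, with $0\le\phi_j\le1$, such that $(\omega-\omega_j)(\Omega)\to0$ and $\G_p*\omega_j\in L^{s'}(\R^N)$. In particular $\I_p[\omega_j]\in L^{s'}_{loc}(\R^N)$.

Let $U_n$ and $U_{n,j}$ be the solutions without absorption for the right-hand sides $f_n[|\tilde\mu|]$ and $f_{n,j}=f_n[\phi_j|\tilde\mu|]$. Then
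\[
|u_n|\le U_n,\qquad\|U_n-U_{n,j}\|_{L^1(\Omega_T)}\le T(\omega-\omega_j)(\Omega).
\]
Fix $\tau>0$ and $t\in(0,T)$. Let $V$ be the solution obtained when $f_{n,j}$ is replaced by zero after the time $t-\tau$. By \eqref{contr} and Theorem \ref{point},
\[
\|U_{n,j}(t)-V(t)\|_{L^1}\le\int_{t-\tau}^t\int_\Omega f_{n,j},\qquad
V(t)\le W_{n,j,\tau}:=\Big(\frac C\tau\,\varphi_n*\I_p[\omega_j]\Big)^{s'}.
\]
This includes the case $t\le\tau$, where $V=0$. Integrating in $t$, we find
\[
\int_{\Omega_T}(|u_n|-W_{n,j,\tau})^+\le\tau\,\omega(\Omega)+T(\omega-\omega_j)(\Omega).
\]
The right-hand side is independent of $n$ and can be made arbitrarily small. For fixed $j$ and $\tau$, the sequence $\{W_{n,j,\tau}\}_n$ converges in $L^1(\Omega)$. Hence $\{u_n\}$ is equi-integrable in $\Omega_T$.

\medskip\noindent
\textbf{Step 3. Passage to the limit.} Since $q\le1$, the absorption terms are equi-integrable too. Apply Lemma \ref{comp} with $g_n=f_n[\tilde\mu]-a|u_n|^{q-1}u_n$. By Vitali's theorem, a subsequence of $\{u_n\}$ converges in $L^1(\Omega_T)$ to a solution. If $\mu=0$, Theorem \ref{point} gives
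\[
|u_n(x,t)|^{p-1}\le \frac C{t-1/n}\,\varphi_n*\I_p[|\sigma|](x)\qquad\text{for }t>1/n,
\]
and \eqref{pw0} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freeze}]
By the choice of $E$, the measure $\chi_{E^c}\omega$ does not charge the polar sets. Let $v_n$ be the solutions with right-hand side $f_n[\chi_{E^c}\tilde\mu]$. Along a subsequence, $v_n\to v$ in $L^1$ by Theorem \ref{exist}, and $u_n\to u$ as in Lemma \ref{comp}. We may also assume that $u_n\,dxdt\to u\,dxdt+\nu$ vaguely in $D$, for a bounded measure $\nu$.

The distribution $\hat\mu=u_t-\Delta_pu$ is the limit of the $\lambda_k$. It is therefore a bounded measure, and $u$ is a solution with data $\hat\mu$. By Theorem \ref{exist}, $\pi|\hat\mu|(E)=0$. Passing to the limit in the equation of $u_n$ gives
\begin{equation}\label{defect}
\hat\mu+\partial_t\nu=\tilde\mu .
\end{equation}

Put $w_n=u_n-v_n$ and $w=u-v$. For $0\le\phi\in C_c^\infty(\Omega)$ and $k>0$, Kato's inequality yields
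\[
\int_\Omega(|w_n(t)|-k)^+\phi\le\int_\Omega\phi\;\varphi_n*(\chi_E\omega)+\int_{\{|w_n|>k\}}\big(|\nabla u_n|^{p-1}+|\nabla v_n|^{p-1}\big)|\nabla\phi| .
\]
The fluxes are equi-integrable, so the last term tends to zero as $k\to\infty$, uniformly in $n$. Moreover $w_n-T_k(w_n)$ converges vaguely to $\nu+(w-T_k(w))\,dxdt$. Integrate in $t$, let $n\to\infty$, and then let $k\to\infty$. We obtain $\pi|\nu|\le T\chi_E\omega$.

Thus $\pi(\zeta\,\partial_t\nu)=-\pi(\zeta'\nu)$ is carried by $E$ for every $\zeta\in C_c^\infty(-\infty,T)$. The measure $\partial_t\nu$ is therefore carried by $E\times(-\infty,T)$. Now \eqref{defect} gives $\hat\mu=\chi_{E^c}\tilde\mu$ and $\partial_t\nu=\chi_E\tilde\mu$. Since $\nu=0$ for $t<0$, the theorem follows.
\end{proof}

\section{Cauchy problem for the $p$-Laplace and fast diffusion equations}\label{S3}

We now assume $\alpha s<N$ and treat the two equations \eqref{C} together. All constants depend only on $N,\alpha,\gamma$, unless the context indicates otherwise. For the fast diffusion equation we set $\beta=m$, so that $\beta<1$ in both cases. We shall use the identities $s(s'-1)=s'$ and $s'(s-1)=s$. From now on, $u_n$ denotes the solution in $B_n$ with initial datum $\min\{u_0,n\}$, extended by zero. For both equations, $t^{-s}u_n$ is nonincreasing in $t$ \cite{BC1}.

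\subsection{Estimates from above and from below}

\begin{proposition}\label{two}
For $t_0\ge0$, $t>0$, $R\in(0,\infty]$ and a.e. $x\in\R^N$,
\begin{equation}\label{U}
u_n(x,t_0+t)\le C\Big(\frac1t\,\I_\alpha^R[u_n(t_0)](x)\Big)^{s'}+C\Big(\frac t{R^\alpha}\Big)^s .
\end{equation}
Let $T>0$ and $\bar u=\frac1T\int_0^Tu\,dt$. For $0\le t\le T$ and every ball $B_r(x)$,
\begin{equation}\label{L}
\int_{B_r(x)}u(t)\le2\int_{B_{2r}(x)}u(T)+C\,Tr^{N-\alpha}\Big(r^{-N}\int_{B_{2r}(x)}\bar u^\beta\Big)^{\gamma/\beta}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The $p$-Laplacian.} Estimate \eqref{U} is Theorem \ref{point} with $\tau=t$. By \eqref{m1}, $u(t)$ is locally integrable. Apply Lemma \ref{flux} with $\varepsilon=\frac12$ to $Z=\chi_{(t,T)}u_n$, for which $\lambda=u_n(t)\otimes\delta_t$. Insert the result in
\[
\int u_n(t)\eta^p\le\int u_n(T)\eta^p+\int_t^T\!\!\int|\nabla u_n|^{p-1}|\nabla\eta^p| ,
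\]
and let $n\to\infty$. This gives \eqref{L}.

\emph{The fast diffusion equation.} Here the arguments are classical, see \cite{HP,Pi}. Estimate \eqref{L} follows from the equation, tested with a smooth cut-off, and from Jensen's inequality in time. For \eqref{U}, take $t_0=0$ and $R<\infty$. By comparison we may enlarge the domain so that it contains $B_{2R}(x)$. The function $V=\int_0^tu_n^m$ satisfies $-\Delta V\le u_n(0)$, and $V\ge c\,t\,u_n(t)^m$ by the monotonicity in time. Hence
\[
c\,t\,u_n(x,t)^m\le CR^{-N}\int_{B_R(x)}V+C\,\I_2^R[u_n(0)](x).
\]
The Herrero--Pierre estimate reads
\[
\sup_{t'\le t}\int_{B_R(x)}u_n(t')\le C\int_{B_{2R}(x)}u_n(0)+CR^N(t/R^2)^s .
\]
Together with Jensen's inequality and \eqref{young}, it bounds $R^{-N}\int_{B_R(x)}V$ by $C\I_2^{4R}[u_n(0)](x)+CR^2(t/R^2)^s$. This is \eqref{U} with $4R$ in place of $R$.
\end{proof}

We shall use two inequalities of Maz'ya and Verbitsky \cite[Theorem 2.1]{MV}.

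\begin{theorem}\label{MV}
Let $\nu$ be a nonnegative measure with $[\nu]<\infty$. Then, for every ball $B$,
\begin{align}
\int_{\R^N}\big(\I_\alpha[\chi_B\nu]\big)^{s'}dx&\le C[\nu]^{s'-1}\nu(B),\label{mv1}\\
\big[(\I_\alpha[\nu])^{s'}\big]&\le C[\nu]^{s'}.\label{mv2}
\end{align}
\end{theorem}

The next result limits how fast $[u(t)]$ can decrease. It turns the information on balls given by \eqref{L} into information on all compact sets.

\begin{proposition}\label{harn}
For every $T>0$ one has $[u_0]\le C\big([u(T)]+T^s\big)$.
\end{proposition}

\begin{proof}
Assume that $\kappa=[u(T)]+T^s$ is finite. Replacing $u_0$ by $\chi_{B_R}u_0$ decreases $u$, and $[u_0]=\sup_R[\chi_{B_R}u_0]$. We may therefore suppose that $u_0\in L^1(\R^N)$. Then
\[
\nu=(u_0+\bar u+u(T))\,dx
\]
is a finite measure, and $\nu(B_r(x))$ is at most three times the right-hand side of \eqref{L}.

\medskip\noindent
\textbf{Step 1.} We claim that, for every ball $B$,
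\begin{equation}\label{test}
\int_{\R^N}\big(\I_\alpha[\chi_B\nu]\big)^{s'}dx\le C\kappa^{s'-1}\nu(10B).
\end{equation}
Let $R$ be the radius of $B$. If $r<3R$ and $B_r(y)$ meets $B$, then $B_{2r}(y)\subset10B$. Hence
\[
\M^{3R}_\alpha[\chi_B\nu]\le C\,\I_\alpha[\chi_{10B}u(T)]+CT\big(\M[\chi_{10B}\bar u^\beta]\big)^{\gamma/\beta}.
\]
By \eqref{mv1} and the maximal theorem in $L^{1/\beta}$,
\[
\int\big(\M^{3R}_\alpha[\chi_B\nu]\big)^{s'}\le C[u(T)]^{s'-1}\int_{10B}u(T)+CT^{s'}\int_{10B}\bar u\le C\kappa^{s'-1}\nu(10B).
\]
The radii $r\ge3R$ contribute at most $\nu(B)\max\{R,\operatorname{dist}(y,B)\}^{\alpha-N}$ to $\M_\alpha[\chi_B\nu](y)$. Since $\alpha s<N$, we have $(N-\alpha)s'>N$. So the integral of the power $s'$ of this function is at most $CR^N(R^{\alpha-N}\nu(B))^{s'}$. This is bounded by a constant times the preceding integral, because $\M^{3R}_\alpha[\chi_B\nu]\ge(2R)^{\alpha-N}\nu(B)$ on $B$. Now \eqref{test} follows from \eqref{MW}.

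\medskip\noindent
\textbf{Step 2.} We adapt the Whitney decomposition argument of Kerman and Sawyer \cite{KS}. Let $g\ge0$ be bounded with compact support. For $l>0$, consider the bounded open set $O_l=\{\I_\alpha[g]>l\}$. Cover it by balls $B_i=B_{r_i}(x_i)$, with $20r_i=\operatorname{dist}(x_i,O_l^c)$, such that the balls $10B_i\subset O_l$ have bounded overlap.

Let $z_i$ be a point of $O_l^c$ nearest to $x_i$. For $y\in B_i$ and $\xi\notin2B_i$ we have $|z_i-\xi|\le22|y-\xi|$. Therefore
\[
\I_\alpha[\chi_{(2B_i)^c}g](y)\le22^{N-\alpha}\,\I_\alpha[g](z_i)\le22^{N-\alpha}l .
\]
With $A=1+22^{N-\alpha}$, it follows that $\I_\alpha[\chi_{2B_i}g]\ge l$ on $B_i\cap O_{Al}$. By Fubini's theorem, H\"older's inequality and \eqref{test},
\[
l\,\nu(O_{Al})\le\sum_i\int_{2B_i}g\;\I_\alpha[\chi_{B_i}\nu]\,dx\le C\kappa^{1/s}\|g\|_{L^s}\,\nu(O_l)^{1/s'} .
\]
The number $S=\sup_{l>0}l^s\nu(O_l)$ is finite, since $\nu$ is finite and $\I_\alpha[g]$ is bounded. Multiplying by $l^{s-1}$ gives $S\le C\kappa^{1/s}\|g\|_{L^s}S^{1/s'}$, that is, $S\le C\kappa\|g\|^s_{L^s}$. By monotone convergence this holds for all $0\le g\in L^s(\R^N)$. Hence $[u_0]\le[\nu]\le C\kappa$.
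\end{proof}

\subsection{Proof of Theorem \ref{ext}}

\begin{proof}
\textbf{Step 1. Lower bounds.} If $u(T)\equiv0$, Proposition \ref{harn} gives $[u_0]\le CT^s$. This is the lower bound in \textbf{i}.

Suppose next that $u(T)$ is bounded in $B_{2R}(x)$. For $\rho<R$, let $u^\rho\le u$ be the minimal solution with datum $\chi_{B_\rho(x)}u_0$. Outside $B_{2R}(x)$, estimate \eqref{U} gives $u^\rho(T)\le C(T/R^\alpha)^s$. So $u^\rho(T)$ is bounded in $L^\infty(\R^N)$ independently of $\rho$. Its $L^1$ norm is at most $\int_{B_\rho(x)}u_0$, which tends to zero with $\rho$. By \eqref{sob}, $[u^\rho(T)]\to0$. Proposition \ref{harn}, applied to $u^\rho$, gives $[u_0]_x\le CT^s$.

\medskip\noindent
\textbf{Step 2. A recursion.} Let $C_1$ be a large constant, determined by those in \eqref{U} and \eqref{mv2}. Given $\kappa_0,\tau>0$, define
\[
\tau_j=2^{-j}\tau,\qquad t_0=0,\qquad t_{j+1}=t_j+\tau_j,\qquad\kappa_{j+1}=C_1(\kappa_j/\tau_j)^{s'} .
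\]
Put $C_2=(2^sC_1)^{s-1}$ and $y_j=C_2\,\kappa_j\tau_j^{-s}$. Then $y_{j+1}=y_j^{s'}$. We choose
\[
\tau=(2C_2\kappa_0)^{1/s},\qquad\text{so that}\qquad\kappa_j\le2\kappa_0\,2^{-(s')^j}.
\]
For $j\ge1$ we have $\tau\le t_j<2\tau$, and therefore
\begin{equation}\label{back}
u_n(2\tau)\le2^su_n(t_j).
\end{equation}

\medskip\noindent
\textbf{Step 3. Upper bound in i.} Let $\kappa_0>[u_0]$. By \eqref{U} with $R=\infty$, \eqref{mv2} and induction, $[u_n(t_j)]\le\kappa_j$ for all $j$. Then \eqref{back} gives $[u_n(2\tau)]=0$ for all $n$. Hence $t_{\rm ext}\le2\tau=C\kappa_0^{1-\gamma}$.

\medskip\noindent
\textbf{Step 4. Upper bound in ii.} Let $\kappa_0>[u_0]_x$. Choose $\rho_0$ such that $v_0=\chi_{B_{\rho_0}(x)}u_0$ satisfies $[v_0]\le\kappa_0$. With a constant $H\ge2$ to be determined, set
\[
L_j=H^jL_0,\qquad r_j=\big(\tau_jL_j^{-1/s}\big)^{1/\alpha},\qquad\rho_{j+1}=\rho_j-r_j ,\qquad
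v_{j+1}=C\Big(\frac1{\tau_j}\,\I_\alpha[v_j]\Big)^{s'}.
\]
We take $L_0$ so large that $\sum_jr_j\le\rho_0/2$. By \eqref{mv2}, $[v_j]\le\kappa_j$. We claim that
\begin{equation}\label{ind}
u_n(t_j)\le L_j+v_j\qquad\text{a.e. in }B_{\rho_j}(x).
\end{equation}
This holds for $j=0$. If it holds for $j$, then \eqref{U} with $R=r_j$ gives, in $B_{\rho_{j+1}}(x)$,
\[
u_n(t_{j+1})\le v_{j+1}+C\Big(\frac{L_jr_j^\alpha}{\tau_j}\Big)^{s'}+C\Big(\frac{\tau_j}{r_j^\alpha}\Big)^s=v_{j+1}+2CL_j .
\]
So \eqref{ind} follows with $H=\max\{2,2C\}$.

By \eqref{back} and \eqref{ind}, for all $n$ and all $j\ge1$,
\[
\big|\{u_n(2\tau)>2^{s+1}L_j\}\cap B_{\rho_0/2}(x)\big|\le\frac1{L_j}\int_{B_{\rho_0}(x)}v_j\le\frac{\kappa_j}{L_j}\,\Ca_{\I_\alpha,s}\big(\overline{B_{\rho_0}(x)}\big).
\]
The levels $L_j$ grow geometrically, while $\kappa_j$ decays doubly exponentially. Hence $\{u_n(2\tau)\}$ is bounded in $L^\ell(B_{\rho_0/2}(x))$ for every $\ell<\infty$. Taking $\ell>N/\alpha$, we see that $\I_\alpha^{\rho_0/4}[u_n(2\tau)]$ is bounded in $B_{\rho_0/4}(x)$, uniformly in $n$. One more application of \eqref{U} shows that $u(3\tau)$ is bounded in $B_{\rho_0/4}(x)$. Therefore $t_{\rm reg}(x)\le3\tau=C\kappa_0^{1-\gamma}$.

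Finally, $t^{-s}u$ is nonincreasing. A bound near $x$ at one time thus gives a bound near $x$ on every later bounded time interval. This proves the last assertion of the theorem.
\end{proof}

\end{document}
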